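\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\Prog}{\mathcal{P}}
\newcommand{\spec}{\varphi}
\newcommand{\zug}[1]{\langle#1\rangle}
\newcommand{\GL}{\mathbf{G}}
\newcommand{\FU}{\mathbf{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\UN}{\mathbin{\mathbf{U}}}
\newcommand{\sig}[1]{\mathit{#1}}
\newcommand{\blank}{{\sqcup}}
\newcommand{\ctls}{CTL$^\star$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]

\title{Tight Bounds for Synthesis with Guided Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

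\begin{abstract}
In {\em synthesis with guided environments} (SGE), introduced by Kupferman and Leshkowitz, a system that sees only part of the input delegates some of its outputs to the environment, which sees the whole input and has $k$ memory states. For LTL specifications of size $n$, their algorithm runs in time $2^{k^2\log k\cdot 2^{O(n)}}$, and their lower bound does not depend on $k$. For unbounded memory, they leave a gap between 2EXPTIME and 3EXPTIME.

We determine the complexity of SGE in both parameters. It is $2^{k\cdot 2^{\Theta(n)}}$ until $k$ reaches $2^{2^{\Theta(n)}}$, and then it stops growing. The same expression gives the number of states that the system may need. The upper bounds hold for \ctls. The lower bounds hold for LTL, are unconditional, and apply throughout the range of $k$. We also show that SGE with unbounded memory is 3EXPTIME-complete, even with a single signal of each type, and is 2EXPSPACE-complete when the system sees no input.
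\end{abstract}

\section{Introduction}
\label{intro}

\IEEEPARstart{A}{synthesis} algorithm turns a temporal specification into a reactive system that is correct by construction \cite{PR89}. The specification refers to a set $I$ of input signals and a set $O$ of output signals. In every round, the environment assigns values to $I$ and the system responds with values for $O$. The resulting infinite computation has to satisfy the specification, whatever the inputs are. For linear temporal logic (LTL), the problem is 2EXPTIME-complete \cite{PR89,Ros92}. It remains so under {\em partial visibility}, where $I$ is split into visible signals $V$ and hidden signals $H$, and the system reads only $V$ \cite{KV00}.

Kupferman and Leshkowitz \cite{KL25} observed that the environment knows the hidden values, and often wants the specification to hold. In their {\em synthesis with guided environments} (SGE), the set $O$ is split too, into controlled signals $C$ and guided signals $G$. The system assigns values to $C$, and in every round it hands the environment a {\em program}. The program reads the hidden signals and a memory with $k$ states, assigns values to $G$, and updates the memory. Such a system is called a {\em transducer with a guided environment} (TGE). For example, a system can tell its users ``remember the number of your ticket, and come in when it is called'' without learning who holds which ticket.

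The main theorem of \cite{KL25} states that LTL SGE is 2EXPTIME-complete, and can be solved in time doubly exponential in the size $n$ of the specification and exponential in $k$. For $k\geq 2$, the proof gives time $2^{k^2\log k\cdot 2^{O(n)}}$. The lower bound is inherited from traditional synthesis. It uses neither hidden nor guided signals, and so says nothing about the price of the memory. It is also shown in \cite{KL25} that doubly-exponential memory suffices for LTL. This places the basic question, whether a specification can be realized with {\em some} memory, in 3EXPTIME, one exponential above the lower bound. For the branching-time logic \ctls, only the problem with a given $k$ is solved there.

Two other lines of work are relevant. The first concerns cooperating players with hierarchical information. Their synthesis problem is decidable, with non-elementary complexity in the number of levels \cite{PR79,PR90,KV01,FS05}, and completeness results for all heights of the tower of exponentials are known for logics that express such problems \cite{BMMRV21}. Games in which a partially informed player is helped by a fully informed one are solved in \cite{CDNV14}. As noted in \cite{KL25}, a TGE is a hierarchical system with two levels. The second line concerns quantified LTL, where every alternation of quantifiers costs an exponential, and satisfiability for the prefix $\exists\forall\exists$ is 2EXPSPACE-complete \cite{SVW87}. Both lines suggest the right height of the tower for unbounded memory. They do not tell how the complexity depends on the memory of the informed player, which is the parameter of SGE.

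We give matching upper and lower bounds in $n$ and $k$ together. For $c>0$ and $k\in\{1,2,\ldots\}\cup\{\infty\}$, let
\[
\Lambda_c(n,k)=2^{\,\min\{k,\;2^{2^{cn}}\}\,\cdot\, 2^{cn}}.
\]
We prove that there are constants $0<\epsilon<c$ such that the worst-case time needed for SGE, and the worst-case number of states of the TGE, both lie between $\Lambda_\epsilon(n,k)$ and $\Lambda_c(n,k)$, for all large $n$ and all $k$ (Theorems~\ref{upper} and~\ref{lower}). The lower bounds need no complexity assumption. They exclude, for example, time $2^{k^{0.99}\cdot 2^{\mathrm{poly}(n)}}$, and also time $2^{O(k)}\cdot 2^{2^{O(n)}}$.

We start with the upper bound, which we prove for \ctls. We follow \cite{KL25} in adding the memory to the states of a tree automaton, and then use standard tools: removal of alternation \cite{MS95}, determinization \cite{Saf88,Pit07}, and fast algorithms for parity games \cite{CJKLS17}. We also extend the doubly-exponential bound on the memory from LTL to \ctls. This solves the unbounded problem for \ctls, and removes a factor $\log k$ from the exponent.

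Our main contribution is the lower bound. We show that an LTL formula of size $O(m)$, together with an environment with memory $k=2^r<2^{2^m}$, can force the system to implement a {\em delay line} of length $k\cdot 2^m$: what it writes on some signals must reappear on others exactly that many rounds later. The construction builds on two classical ideas. One is the nested counters of Stockmeyer \cite{Sto74}, as used in \cite{SVW87}. The other is an opponent that secretly chooses the place to be checked, due to Reif and Peterson \cite{PR79,Rei84}. What is needed here in addition is that the guided signals can be produced online with memory $k$, and that the factor $2^m$ costs no memory and only linear formula size. With a delay line, the system can be made to simulate an alternating machine with space $k\cdot 2^m$.

We then turn to unbounded memory, and prove that the problem is 3EXPTIME-complete, even when each of $V$, $H$, $C$, and $G$ is a singleton, and is 2EXPSPACE-complete when $V=\emptyset$ (Theorems~\ref{complete} and~\ref{single}). We conclude with some questions that remain open.

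\section{Preliminaries}
\label{prelim}

We use the model of \cite{KL25}. Let $I=V\cup H$ and $O=C\cup G$, where the four sets are finite and disjoint. For a finite set $M$ of memories, a {\em program} is a function $p:M\times 2^H\to M\times 2^G$, and $\Prog_M$ is the set of all programs. A {\em TGE} is a tuple $\T=\zug{S,s_0,\delta,M,\mu_0,\tau}$, with a finite set $S$ of states, $s_0\in S$, $\mu_0\in M$, $\delta:S\times 2^V\to S$, and $\tau:S\times 2^V\to 2^C\times\Prog_M$. Rounds are numbered from $0$. When the inputs in round $t$ are $v_t\in 2^V$ and $h_t\in 2^H$, we let
\[
\zug{c_t,p_t}=\tau(s_t,v_t),\qquad s_{t+1}=\delta(s_t,v_t),\qquad \zug{\mu_{t+1},g_t}=p_t(\mu_t,h_t).
\]
Letter $t$ of the {\em computation} is $v_t\cup h_t\cup c_t\cup g_t$. Note that the states and the controlled signals depend only on the visible inputs. We write $\delta^*(w)$ for the state reached after $w\in(2^V)^*$. The {\em computation tree} of $\T$ has nodes $(2^I)^*$. Its root is labeled $\emptyset$, and every other node is labeled by the last letter generated when that node is the input.

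We use LTL with the operators $\X$, $\UN$, $\FU$, and $\GL$, and \ctls, which adds path quantifiers. A TGE {\em realizes} an LTL formula if all its computations satisfy it, and realizes a \ctls\ formula if its computation tree satisfies it. An LTL formula $\spec$ can thus be treated as the \ctls\ formula $A\X\spec$.

A {\em specification} is a formula $\spec$ together with the four sets of signals. Its {\em size} is $n=|\spec|+|I\cup O|$, where $|\spec|$ is the number of nodes in the syntax tree of $\spec$. It is {\em $k$-realizable} if some TGE with $|M|\leq k$ realizes it. Since unused memories can be added, for finite $k$ we may as well require $|M|=k$. In the {\em SGE problem}, we get a specification and a bound $k$, which is either written in binary or is $\infty$. We have to decide whether the specification is $k$-realizable, and if so return a TGE. Our lower bounds on time apply already to the decision problem. Time is measured on deterministic multitape Turing machines, and logarithms are to base $2$.

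A {\em parity condition} assigns ranks to states, and an infinite sequence satisfies it if the largest rank that occurs infinitely often is even. We write NBW and DPW for nondeterministic B\"uchi and deterministic parity word automata. An {\em alternating parity tree automaton} (APT) $\A=\zug{Q,q_0,\eta,\alpha}$ has a parity condition $\alpha$ on $Q$ and, for all $q\in Q$ and $\sigma\in 2^{I\cup O}$, a positive Boolean formula $\eta(q,\sigma)$ over $2^I\times Q$. By adding two sink states, we assume that these formulas contain no Boolean constants. Acceptance of a tree is defined by a game that starts at the root, in state $q_0$. In position $\zug{x,q}$, where the node $x$ is labeled $\sigma$, the automaton picks a set that satisfies $\eta(q,\sigma)$. Its opponent picks a pair $\zug{i,q'}$ in this set, and the game moves to $\zug{x\cdot i,q'}$. The tree is accepted if the automaton can force the sequence of states to satisfy $\alpha$.

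We rely on the following results.

\begin{theorem}
\label{known}
\begin{enumerate}
\item \cite{KVW00} Given a \ctls\ specification of size $n$, one can construct in time $2^{O(n)}$ an APT with $2^{O(n)}$ states and three ranks that accepts exactly the $2^{I\cup O}$-labeled trees over $(2^I)^*$ that satisfy it.
\item \cite{Saf88,Pit07} An NBW with $q\geq 2$ states has an equivalent DPW with $O(q)$ ranks whose states have names of $O(q\log q)$ bits. The rank of a state, and its successor on a letter, can be computed in time polynomial in $q$, given the transitions of the NBW on that letter.
\item \cite{EJ91,CJKLS17} The winner of a finite parity game has a positional winning strategy. For a game with $P$ vertices and $d$ ranks, the winner and such a strategy can be found in time polynomial in $P+2^d$.
\item \cite{CKS81} For space-constructible $s(\ell)\geq\ell$, every language decidable in deterministic time $2^{O(s(\ell))}$ is accepted by an alternating Turing machine all of whose computations use space $O(s(\ell))$.
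\end{enumerate}
\end{theorem}

\section{Solving SGE in Optimal Time}
\label{sec upper}

Throughout this section, $\spec$ is a \ctls\ specification of size $n$, and $\A=\zug{Q,q_0,\eta,\alpha}$ is its APT from Theorem~\ref{known}(1).

\subsection{A game for a given memory}

Fix a set $M$ of $k$ memories and $\mu_0\in M$. We define a game in which the system builds a TGE together with a run of $\A$ on its computation tree. As in \cite[Theorem~VII.2]{KL25}, each copy of $\A$ carries the information that the system cannot see.

Formally, let $\Xi=Q\times 2^{I\cup O}\times M$ and $\xi_0=\zug{q_0,\emptyset,\mu_0}$. A {\em move} is a pair $\zug{\lambda,f}$, where $\lambda:2^V\to 2^C\times\Prog_M$, and $f$ maps each $\zug{q,\sigma,\mu}\in\Xi$ to a subset of $2^I\times Q$ that satisfies $\eta(q,\sigma)$. In each round of the game $\Gm_M$, the system picks a move and then the environment picks $v\in 2^V$. A play is thus an infinite word of letters $\zug{\lambda,f,v}$. Such a letter, with $\lambda(v)=\zug{c,p}$, allows the step
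\[
\zug{q,\sigma,\mu}\longrightarrow\zug{q',\,v\cup h\cup c\cup g,\,\mu'}
\]
for all $h\in 2^H$ and $q'\in Q$ with $\zug{v\cup h,q'}\in f(q,\sigma,\mu)$, where $\zug{\mu',g}=p(\mu,h)$. A {\em trace} of a play is a sequence $\xi_0,\xi_1,\ldots$ in which letter $t$ allows the step from $\xi_t$ to $\xi_{t+1}$. The system wins the play if the $Q$-components of all its traces satisfy $\alpha$.

A strategy of the system maps $(2^V)^*$ to moves. Its $\lambda$-components act as a TGE with the infinite state space $(2^V)^*$, and so the strategy has a computation tree.

\begin{proposition}
\label{game}
\begin{enumerate}
\item The computation tree of a winning strategy in $\Gm_M$ satisfies $\spec$.
\item If $\T=\zug{S,s_0,\delta,M,\mu_0,\tau}$ realizes $\spec$, then the system has a winning strategy in $\Gm_M$ whose $\lambda$-component after each $w\in(2^V)^*$ is $\tau(\delta^*(w),\cdot)$.
\end{enumerate}
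\end{proposition}

\begin{IEEEproof}
For the first claim, consider a node $x\in(2^I)^*$. Let $\sigma_x$ be its label, $\mu_x$ the memory after $x$, and $\zug{\lambda_x,f_x}$ the move made after the visible part of $x$. In the acceptance game, let $\A$ pick $f_x(q,\sigma_x,\mu_x)$ in position $\zug{x,q}$. If $\zug{x_0,q_0},\zug{x_1,q_1},\ldots$ is a resulting play, then the triples $\zug{q_t,\sigma_{x_t},\mu_{x_t}}$ form a trace of the play of $\Gm_M$ in which the environment picks the visible part of this branch. Hence $q_0,q_1,\ldots$ satisfies $\alpha$, and the tree is accepted.

For the second claim, note that the subtree below a node in the computation tree of $\T$ is determined by the state, the label, and the memory at that node. The acceptance game is therefore the unwinding of a finite parity game in which $\A$ moves from positions in $S\times\Xi$. Since $\A$ wins from $\zug{s_0,\xi_0}$, it has a positional winning strategy. Let $f_s(\xi)$ be the set it picks in $\zug{s,\xi}$, and let the system play $\zug{\tau(s,\cdot),f_s}$ after $w$, where $s=\delta^*(w)$. Every trace of a resulting play, paired with the states of $\T$, follows the positional strategy, and so satisfies $\alpha$.
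\end{IEEEproof}

\begin{proposition}
\label{dpw}
The plays won by the system are recognized by a DPW $\D_M$ with $k\cdot 2^{O(n)}$ ranks. Its number of states, its number of letters, and the time needed to construct it are at most $2^{k\log(2k)\cdot 2^{O(n)}}$.
\end{proposition}

\begin{IEEEproof}
We have $|\Xi|=k\cdot 2^{O(n)}$. There are $(k2^{|G|})^{k2^{|H|}}$ programs, $(2^{|C|}|\Prog_M|)^{2^{|V|}}$ functions $\lambda$, and at most $2^{|\Xi|\cdot 2^{|I|}\cdot|Q|}$ functions $f$. This bounds the number of letters. An NBW with $O(|\Xi|)$ states recognizes the plays that the system loses: it guesses a trace, an odd rank, and a point after which no larger rank occurs, and checks that the guessed rank recurs. We determinize it by Theorem~\ref{known}(2), and complement the result by adding $1$ to all ranks.
\end{IEEEproof}

\subsection{Bounding the memory}

For LTL, the states of a DPW for $\spec$ can always serve as the memory \cite[Theorem~IV.3]{KL25}. The proof fixes the controlled behavior of a TGE and appeals to positional strategies. We use the same idea for \ctls, with the automaton of Proposition~\ref{dpw} in the role of the DPW.

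\begin{theorem}
\label{saturation}
There is an integer $c_0$ such that every $\infty$-realizable \ctls\ specification of size $n$ is $2^{2^{c_0n}}$-realizable. The states and transitions of the TGE need not be changed.
\end{theorem}

\begin{IEEEproof}
Consider the same formula, with all inputs visible, all outputs controlled, and a single memory. Let $\Gm^\circ$ and $\D^\circ$ be the corresponding game and DPW. There is only one program, so in the moves of $\Gm^\circ$ we regard $\lambda$ as a function from $2^I$ to $2^O$. Let $R$ be the state space of $\D^\circ$. By Proposition~\ref{dpw}, $|R|\leq 2^{2^{c_0n}}$ for a constant $c_0$.

Let $\T=\zug{S,s_0,\delta,M,\mu_0,\tau}$ realize $\spec$, and let $\tau_C(s,v)$ be the first component of $\tau(s,v)$. We define a parity game on $S\times R$ that starts in the pair of initial states and takes its ranks from $\D^\circ$. In $\zug{s,\rho}$, the system picks a move $\zug{\lambda,f}$ of $\Gm^\circ$ subject to
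\begin{equation}
\label{restrict}
\lambda(v\cup h)\cap C=\tau_C(s,v)\quad\text{for all $v\in 2^V$ and $h\in 2^H$}.
\end{equation}
The environment picks $i\in 2^I$, and the game moves to $\zug{\delta(s,i\cap V),\rho'}$, where $\rho'$ is the successor of $\rho$ on $\zug{\lambda,f,i}$.

We can view $\T$ as a transducer with full visibility and state space $S\times M$, with the same computation tree. Applying Proposition~\ref{game}(2) to it gives a winning strategy in $\Gm^\circ$ that obeys~\eqref{restrict}. So the system wins the parity game, and has a positional winning strategy $\zug{s,\rho}\mapsto\zug{\lambda_{s,\rho},f_{s,\rho}}$.

Now keep $S$, $s_0$, $\delta$, and $\tau_C$, and take $R$ as the memory, initialized to the initial state of $\D^\circ$. In state $s$ and on input $v$, issue the program that maps $\zug{\rho,h}$ to $\zug{\rho',\lambda_{s,\rho}(v\cup h)\cap G}$, where $\rho'$ is the successor of $\rho$ on $\zug{\lambda_{s,\rho},f_{s,\rho},v\cup h}$. By~\eqref{restrict}, the computation tree of this TGE is that of the winning strategy in $\Gm^\circ$ induced by the positional strategy. By Proposition~\ref{game}(1), it satisfies $\spec$.
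\end{IEEEproof}

We can now state the upper bound.

\begin{theorem}
\label{upper}
There is a constant $c$ such that SGE for \ctls\ specifications of size $n$ and a bound $k\leq\infty$ can be solved in time $\Lambda_c(n,k)$. If the specification is $k$-realizable, the algorithm returns a TGE with memory at most $k$ and at most $\Lambda_c(n,k)$ states.
\end{theorem}

\begin{IEEEproof}
By Theorem~\ref{saturation}, we may replace $k$ by $k'=\min\{k,2^{2^{c_0n}}\}$, which requires reading only $2^{O(n)}$ digits of $k$. Let $|M|=k'$. Since $\log(2k')\leq 2^{O(n)}$, the bound in Proposition~\ref{dpw} is $2^{k'\cdot 2^{O(n)}}$. Playing $\Gm_M$ on top of $\D_M$ gives a parity game whose vertices are the states of $\D_M$ and the pairs of a state and a move. It has $2^{k'\cdot 2^{O(n)}}$ vertices and $k'\cdot 2^{O(n)}$ ranks, so Theorem~\ref{known}(3) solves it in time $2^{k'\cdot 2^{O(n)}}$.

If the system loses, then $\spec$ is not $k'$-realizable, by Proposition~\ref{game}(2). Otherwise, let $s\mapsto\zug{\lambda_s,f_s}$ be a positional winning strategy. We return the TGE whose states are those of $\D_M$, in which $\tau(s,v)=\lambda_s(v)$ and $\delta(s,v)$ is the successor of $s$ on $\zug{\lambda_s,f_s,v}$. It realizes $\spec$ by Proposition~\ref{game}(1).
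\end{IEEEproof}

\section{On the Power of the Memory of the Environment}
\label{sec delay}

In this section we construct the delay line. Fix $m\geq 1$ and $0\leq r<2^m$, and let $N=2^{m+r}$. We divide time into {\em blocks} of $2^m$ rounds, and into {\em frames} of $N$ rounds. A frame thus consists of $2^r$ blocks. The {\em offset} of round $t$ is $\sig{off}(t)=t\bmod 2^m$, and the {\em address} of its block is $\sig{adr}(t)=\lfloor t/2^m\rfloor\bmod 2^r$. Two rounds in successive frames are $N$ apart iff they have the same offset and the same address.

Let $x=\zug{x_1,\ldots,x_d}$ and $y=\zug{y_1,\ldots,y_d}$ be controlled signals. We want to force $y(t+N)=x(t)$ for all $t$. The idea is that the hidden inputs select an offset and two blocks in successive frames. The formula then asks that $x$ in the first block agrees with $y$ in the second at this offset, unless the guided signals point to a bit in which the two addresses differ. The system does not know what has been selected, so it has to copy everything. The environment has to remember one address. It does not have to remember the offset or the contents of the block, since the formula compares these by itself.

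\subsection{The specification}

In addition to $x$ and $y$, we use controlled {\em clock signals} $a_0,\ldots,a_{m-1}$, $b$, and $\sig{carry}$. Bits are numbered from the least significant one, starting at $0$. The clock is {\em standard} if in every round $t$:
\begin{itemize}
\item $a_j$ is bit $j$ of $\sig{off}(t)$;
\item $b$ is bit $\sig{off}(t)$ of $\sig{adr}(t)$;
\item $\sig{carry}$ holds iff bit $i$ of $\sig{adr}(t)$ is $1$ for all $i<\min\{\sig{off}(t),r\}$.
\end{itemize}
A computation is {\em delayed} if its clock is standard and $y(t+N)=x(t)$ for all $t\geq 0$.

The hidden signals are $z_0,\ldots,z_{m-1}$, $\sig{mark}_1$, and $\sig{mark}_2$. The guided signals are $u_0,\ldots,u_{m-1}$. We write $\oplus$ for exclusive or, and use the abbreviations
\begin{gather*}
\sig{first}=\bigwedge_j\neg a_j,\qquad \sig{last}=\bigwedge_j a_j,\qquad \sig{end}=\sig{last}\wedge\sig{carry},\\
\sig{hit}=\bigwedge_j(a_j\leftrightarrow z_j),\qquad \sig{fix}=\GL\bigwedge_j(z_j\leftrightarrow\X z_j).
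\end{gather*}
Let $\sig{low}$ be a propositional formula stating that the number encoded by the $a_j$ is smaller than $r$. Comparing it with $r$ bit by bit gives such a formula of length $O(m)$. Since $r\leq 2^m-1$, under a standard clock $\sig{end}$ holds exactly in the last round of each frame.

The clock is specified by the following four formulas.
\begin{align*}
\theta_1&=\sig{first}\wedge\GL\Big((a_0\oplus\X a_0)\wedge\bigwedge_{j<m-1}\big((a_{j+1}\oplus\X a_{j+1})\leftrightarrow(a_j\wedge\neg\X a_j)\big)\Big),\\
\theta_2&=(\neg b)\UN(\neg b\wedge\sig{last}),\\
\theta_3&=\GL(\sig{first}\to\sig{carry})\wedge\GL\Big(\neg\sig{last}\to\big((\X\,\sig{carry})\leftrightarrow(\sig{carry}\wedge(b\vee\neg\sig{low}))\big)\Big),\\
\theta_4&=\sig{fix}\to\GL\Big(\sig{hit}\to\big((\sig{low}\wedge(b\oplus\sig{carry}))\leftrightarrow\X((\neg\sig{hit})\UN(\sig{hit}\wedge b))\big)\Big).
\end{align*}
The comparison of two blocks uses the following formulas, where $l\in\{1,2\}$.
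\begin{align*}
\sig{once}_l&=(\neg\sig{mark}_l)\UN(\sig{mark}_l\wedge\sig{last}\wedge\X\GL\neg\sig{mark}_l),\\
\sig{test}&=\sig{fix}\wedge\sig{once}_1\wedge\sig{once}_2\wedge\FU\Big(\sig{mark}_1\wedge\big((\neg\sig{end})\UN(\sig{end}\wedge\X((\neg\sig{end})\UN\sig{mark}_2))\big)\Big),\\
\sig{in}_l&=(\neg\sig{last})\UN\sig{mark}_l,\\
\sig{ptr}&=\bigwedge_j\big(a_j\leftrightarrow\FU(\sig{mark}_2\wedge u_j)\big),\\
\sig{diff}&=\FU(\sig{in}_1\wedge\sig{ptr}\wedge b)\oplus\FU(\sig{in}_2\wedge\sig{ptr}\wedge b),\\
\sig{same}&=\bigwedge_{i=1}^d\big(\FU(\sig{in}_1\wedge\sig{hit}\wedge x_i)\leftrightarrow\FU(\sig{in}_2\wedge\sig{hit}\wedge y_i)\big).
\end{align*}
Finally,
\[
\Delta_{m,r}=\theta_1\wedge\theta_2\wedge\theta_3\wedge\theta_4\wedge\big(\sig{test}\to(\sig{diff}\vee\sig{same})\big).
\]
In all our uses $d$ is a constant. Then $\Delta_{m,r}$ has size $O(m)$ and can be written in time polynomial in $m$. This remains true if $\leftrightarrow$ and $\oplus$ are expanded, as they are nested only to constant depth.

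\begin{example}{\bf [A frame of four blocks]}
Let $m=r=2$. Along a frame, $b$ spells $0000\ 1000\ 0100\ 1100$, and $\sig{carry}$ spells $1000\ 1100\ 1000\ 1111$. Suppose that the block with address $1$ is marked in one frame, and the block with address $3$ in the next. The environment satisfies $\sig{diff}$ by pointing to offset $1$, where $1000$ and $1100$ differ. If the second marked block has address $1$ too, no pointer helps, and $\sig{same}$ has to hold.
\end{example}

\subsection{Correctness}

\begin{theorem}
\label{delay}
\begin{enumerate}
\item If a TGE, with any memory, realizes a specification that has $\Delta_{m,r}$ as a conjunct, then all its computations are delayed.
\item There are programs $p^0,\ldots,p^{2^r-1}$ over a memory of size $2^r$ such that $\Delta_{m,r}$ holds in every delayed computation in which the environment executes $p^{\sig{adr}(t)}$ in each round $t$.
\end{enumerate}
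\end{theorem}

\begin{IEEEproof}
We first show that a sequence of values of the clock signals satisfies $\theta_1\wedge\cdots\wedge\theta_4$ for all hidden inputs iff it is standard. The formula $\theta_1$ says that the $a_j$ start at $0$, that bit $0$ always flips, and that bit $j+1$ flips exactly when bit $j$ falls. Thus, it holds iff the $a_j$ encode the offset. Assume that they do. Then $\theta_2$ says that $b$ is false throughout the first block, and $\theta_3$ says that $\sig{carry}$ holds at offset $i$ iff $b$ holds at all offsets below $\min\{i,r\}$ in the same block. When the $z_j$ constantly encode $i$, the formula $\sig{hit}$ holds exactly at offset $i$. Then $\theta_4$ says that, for every block, $b$ holds at offset $i$ of the next block iff $i<r$ and $b\oplus\sig{carry}$ holds at offset $i$ of the current one. Taken over all $i$, this is the rule for adding $1$ modulo $2^r$. When the $z_j$ are not constant, $\theta_4$ holds vacuously. The equivalence follows by induction on the blocks.

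Next, assume that the clock is standard. Then $\sig{test}$ holds iff the $z_j$ constantly encode some offset $i$, each $\sig{mark}_l$ holds in a single round $t_l$, which is the last round of a block $B_l$, and the frame of $B_2$ immediately follows that of $B_1$. Assume that this is the case, and let $o$ be the number encoded by the $u_j$ in round $t_2$. The formula $\sig{in}_l$ holds exactly in the rounds of $B_l$. In a round $t\leq t_2$, the formula $\sig{ptr}$ holds iff $\sig{off}(t)=o$. Hence:
\begin{itemize}
\item $\sig{diff}$ holds iff the addresses of $B_1$ and $B_2$ differ in bit $o$;
\item $\sig{same}$ holds iff $x$ at offset $i$ of $B_1$ equals $y$ at offset $i$ of $B_2$.
\end{itemize}

For the first claim, fix a sequence of visible inputs. This fixes the controlled signals, and $\Delta_{m,r}$ holds for every choice of the hidden inputs. So the clock is standard. Given $t$, choose hidden inputs that select the offset $\sig{off}(t)$ and the blocks that contain $t$ and $t+N$. Then $\sig{test}$ holds. The two blocks have the same address, so $\sig{diff}$ fails, whatever the guided signals are. Hence $\sig{same}$ holds, and $y(t+N)=x(t)$.

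For the second claim, let $M=\{0,\ldots,2^r-1\}$. On memory $\mu$, the program $p^j$ writes on the guided signals the least position of a bit in which $\mu$ and $j$ differ, or $0$ if $\mu=j$. It changes the memory to $j$ if $\sig{mark}_1$ holds, and otherwise leaves it unchanged. Consider a delayed computation in which these programs are executed. It satisfies $\theta_1,\ldots,\theta_4$. If it satisfies $\sig{test}$, then the memory at the start of round $t_2$ is the address of $B_1$. If this differs from the address of $B_2$, then $\sig{diff}$ holds. Otherwise, the two rounds compared by $\sig{same}$ are $N$ apart, and $\sig{same}$ holds.
\end{IEEEproof}

A first consequence is a lower bound on the size of the system, which no additional memory can reduce.

\begin{theorem}
\label{states}
For all $m\geq 1$ and $0\leq r<2^m$, there is a $2^r$-realizable LTL specification of size $O(m)$ such that every TGE that realizes it, with any memory, has at least $2^{2^{m+r}}$ states.
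\end{theorem}

\begin{IEEEproof}
Take $d=1$, a single visible signal $\sig{vis}$, and the formula $\Delta_{m,r}\wedge\GL(x_1\leftrightarrow\sig{vis})$. It is realized by a TGE that stores $t\bmod N$ and the last $N$ values of $\sig{vis}$, generates a delayed computation, and issues the programs of Theorem~\ref{delay}(2).

By Theorem~\ref{delay}(1), every realizing TGE has $y_1(t+N)=\sig{vis}(t)$ for all $t$. Two different visible words of length $N$, both continued by $\emptyset^N$, therefore yield different controlled outputs during the continuation. So they lead to different states, and there are at least $2^N$ states.
\end{IEEEproof}

For $r=2^m-1$, the bound is triply exponential in the size of the specification. In contrast, doubly exponentially many states always suffice when $k=1$, and in particular in traditional synthesis, with or without partial visibility.

\section{Lower Bounds for SGE}
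\label{sec lower}

\subsection{Simulating alternating machines}

We use alternating Turing machines in the following normal form. There is one tape, with cells $0,1,2,\ldots$ and blank symbol $\blank$. The input $w$ is nonempty and starts in cell $1$, where the head is initially placed. States are existential, universal, accepting, or rejecting. Each configuration has a $0$-successor and a $1$-successor, which may coincide, and accepting and rejecting configurations are their own successors. The {\em good} configurations form the least set that contains the accepting configurations, the existential ones with a successor in the set, and the universal ones with both successors in the set. The machine accepts $w$ if the initial configuration is good. It {\em fits in $N$ cells} on $w$ if $|w|\leq N-2$ and, in all computations on $w$, the head stays in cells $1,\ldots,N-2$.

The system is going to write one configuration in each frame on $y$, and its successor on $x$. The delay line carries the successor to the next frame.

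\begin{theorem}
\label{simulation}
Fix an alternating machine $\M$. Given $w$, $m\geq 1$, and $0\leq r<2^m$ such that $\M$ fits in $2^{m+r}$ cells on $w$, one can construct, in time polynomial in $m+|w|$, an LTL specification of size $O(m+|w|)$ such that:
\begin{enumerate}
\item if $\M$ accepts $w$, then the specification is $2^r$-realizable;
\item if $\M$ does not accept $w$, then it is not $\infty$-realizable.
\end{enumerate}
If $\M$ has no universal states, then the specification has no visible signals.
\end{theorem}

\begin{IEEEproof}
Let $N=2^{m+r}$. We write configurations as words in $\Gamma^N$, where $\Gamma$ consists of the tape symbols and the pairs of a state and a tape symbol. Let $\Gamma_\forall$ and $\Gamma_{\sig{acc}}$ be the pairs with a universal and an accepting state, respectively. Cells $0$ and $N-1$ always contain $\blank$. For $\beta\in\{0,1\}$, there is a function $\sig{next}_\beta:\Gamma^3\to\Gamma$ that gives cell $j$ of the $\beta$-successor from cells $j-1$, $j$, and $j+1$ of a configuration, for all $1\leq j\leq N-2$.

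We encode $\Gamma$ by $d=\lceil\log|\Gamma|\rceil$ bits, and write $[x=\gamma]$, $[y\in\Gamma_\forall]$, and so on, for the corresponding propositional formulas. We add a controlled signal $\sig{ch}$ for the choice of a successor, and a visible signal $\sig{vis}$. Let $\gamma_0,\ldots,\gamma_{|w|}$ be the first $|w|+1$ letters of the initial configuration. The specification is the conjunction of $\Delta_{m,r}$ and the following formulas.
\begin{align*}
\psi_1&=[y=\gamma_0]\wedge\X\Big([y=\gamma_1]\wedge\cdots\wedge\X\big([y=\gamma_{|w|}]\wedge\X([y=\blank]\UN([y=\blank]\wedge\sig{end}))\big)\cdots\Big),\\
\psi_2&=\GL(\neg\sig{end}\to(\sig{ch}\leftrightarrow\X\,\sig{ch})),\\
\psi_3&=[x=\blank]\wedge\GL\big(\sig{end}\to([x=\blank]\wedge\X[x=\blank])\big),\\
\psi_4&=\GL\bigwedge_{\beta,\gamma,\gamma',\gamma''}\Big(\big(\neg\sig{end}\wedge\X\neg\sig{end}\wedge[\sig{ch}=\beta]\wedge[y=\gamma]\wedge\X[y=\gamma']\wedge\X\X[y=\gamma'']\big)\\
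&\hspace{7cm}\to\X[x=\sig{next}_\beta(\gamma,\gamma',\gamma'')]\Big),\\
\psi_5&=\chi\wedge\GL(\sig{end}\to\X\chi),\quad\text{where }\chi=\big((\neg\sig{end})\UN[y\in\Gamma_\forall]\big)\to(\sig{ch}\leftrightarrow\sig{vis}),\\
\psi_6&=\FU[y\in\Gamma_{\sig{acc}}].
\end{align*}
If $\M$ has no universal states, we omit $\psi_5$ and $\sig{vis}$. As $\M$ is fixed, $\psi_1$ has length $O(|w|)$ and the other five formulas have constant length.

Consider a delayed computation. It satisfies $\psi_1$ iff $y$ spells the initial configuration $K_0$ in frame $0$. It satisfies $\psi_2$ iff $\sig{ch}$ has a constant value $\beta_j$ in each frame $j$. If $y$ spells a configuration $K_j$ in frame $j$, then $\psi_3$ and $\psi_4$ say that $x$ spells its $\beta_j$-successor there, and this is what $y$ spells in frame $j+1$. Thus, $\psi_1\wedge\cdots\wedge\psi_4$ holds iff $\sig{ch}$ is constant in each frame and $y$ spells the run $K_0,K_1,\ldots$ of $\M$ with choices $\beta_0,\beta_1,\ldots$. In this case, $\psi_5$ says that whenever $K_j$ is universal, $\beta_j$ is the value of $\sig{vis}$ in the first round of frame $j$, and $\psi_6$ says that some $K_j$ is accepting.

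Assume that $\M$ accepts $w$. For every good existential configuration, fix a successor that enters the set of good configurations at an earlier stage of its inductive definition. The TGE stores $t\bmod N$, the current configuration, and the current choice. In the first round of a frame, it takes the fixed choice if the configuration is existential, the value of $\sig{vis}$ if it is universal, and $0$ otherwise. During the frame, it outputs the standard clock, the choice on $\sig{ch}$, the configuration on $y$, and the chosen successor on $x$, and it issues the programs of Theorem~\ref{delay}(2). Its computations are delayed, and satisfy $\Delta_{m,r}$ and $\psi_1,\ldots,\psi_5$. All the configurations are good, and their stage decreases until an accepting one is reached, so $\psi_6$ holds too.

Assume now that $\M$ does not accept $w$, and yet some TGE realizes the specification. By Theorem~\ref{delay}(1), its computations are delayed. We choose the visible inputs frame by frame, so that no $K_j$ is good. This holds for $K_0$. The configuration $K_j$ is determined by $\beta_0,\ldots,\beta_{j-1}$, and so is known before frame $j$ starts. Suppose that it is not good. If it is universal, then it has a successor that is not good. We set $\sig{vis}$ to the index of this successor throughout frame $j$, and $\psi_5$ forces this choice. If it is not universal, then none of its successors is good, and we set $\sig{vis}$ arbitrarily. The resulting computation violates $\psi_6$, a contradiction.
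\end{IEEEproof}

\subsection{Matching the upper bound}

In order to get a lower bound for every $k$, with a constant that does not depend on $k$, we apply Theorem~\ref{simulation} to a single diagonal language, as in the proof of the time-hierarchy theorem.

\begin{theorem}
\label{lower}
There is a constant $\epsilon>0$ for which the following hold.
\begin{enumerate}
\item For all sufficiently large $n$ and all $1\leq k\leq\infty$, there is a $k$-realizable LTL specification of size at most $n$ such that every TGE that realizes it, with any memory, has at least $\Lambda_\epsilon(n,k)$ states.
\item For every algorithm that decides LTL SGE with finite memory bounds, there is $n_0$ such that for all $n\geq n_0$ and $k\geq 1$, the algorithm makes at least $\Lambda_\epsilon(n,k)$ steps on some specification of size at most $n$ with a memory bound at most $k$.
\item For every algorithm that decides $\infty$-realizability for LTL, there is $n_0$ such that for all $n\geq n_0$, the algorithm makes at least $\Lambda_\epsilon(n,\infty)$ steps on some specification of size at most $n$.
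\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Fix a standard binary encoding of deterministic multitape machines. Consider words $w=e\#\bar r$, where $\bar r$ is a binary word of length $\ell\geq 1$, and $e$ is the code of a machine, with $|e|\leq\ell$. Let $r<2^\ell$ be the number encoded by $\bar r$, and let $B=2^{\ell+r}$. Let $L$ be the set of such words $w$ for which the machine $e$ does not accept $w$ within $2^B$ steps.

If every word of $L$ is padded by $B$ extra symbols, a universal machine decides the resulting language in time $2^{O(j)}$ on inputs of length $j$. By Theorem~\ref{known}(4), the padded language is accepted in alternating linear space. By first writing the padding, we get an alternating machine $\M$ for $L$ that uses space $O(B)$. For all large $\ell$ and all $r<2^\ell$, it fits in $2^{2\ell+r}$ cells. Let $\spec_w$ be the specification given by Theorem~\ref{simulation} for $\M$, $w$, $m=2\ell$, and $r$. Then $w\in L$ iff $\spec_w$ is $2^r$-realizable iff $\spec_w$ is $\infty$-realizable.

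Let $c_1$ be a constant such that both $\spec_w$ and the specification of Theorem~\ref{states} for $m=\ell$ have size at most $c_1\ell$. We set $\epsilon=1/(2c_1)$. Given $n\geq 6c_1$ and $k$, let
\[
\ell=\lfloor n/c_1\rfloor\qquad\text{and}\qquad r=\min\{\lfloor\log k\rfloor,\,2^\ell-1\}.
\]
Then $\ell-2\geq\epsilon n$ and $\frac12\min\{k,2^{2^\ell}\}\leq 2^r\leq k$. Hence $B/2\geq\min\{k,2^{2^\ell}\}\cdot 2^{\ell-2}$, and so
\begin{equation}
\label{param}
2^{B/2}\geq\Lambda_\epsilon(n,k).
\end{equation}
The first claim follows from Theorem~\ref{states} and~\eqref{param}.

For the second claim, let $\mathcal E$ be the machine that, on input $w$, writes $\spec_w$ and the bound $2^r$, runs the given algorithm on them, and accepts iff the answer is positive. The preparation takes $2^{O(\ell)}$ steps. Let $e$ be the code of $\mathcal E$, and let $n$ be large enough that $\ell\geq|e|$ and $\M$ fits as above. Take $w=e\#\bar r$, where $\bar r$ is the $\ell$-bit representation of $r$. Then $\mathcal E$ accepts $w$ iff $w\in L$, that is, iff $\mathcal E$ does not accept $w$ within $2^B$ steps. So $\mathcal E$ cannot halt on $w$ within $2^B$ steps, and the algorithm makes at least $2^B-2^{O(\ell)}$ steps on $\spec_w$ and $2^r$. Since $B\geq 2^\ell$, this is at least $2^{B/2}$ once $\ell$ exceeds a threshold that does not depend on $r$. The claim follows from~\eqref{param}.

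The proof of the third claim is the same, with $r=2^\ell-1$ and with $\mathcal E$ writing the bound $\infty$.
\end{IEEEproof}

\begin{remark}
The specifications $\spec_w$ are either realizable with the given memory or not realizable at all. So the second claim of Theorem~\ref{lower} applies also to algorithms that only have to distinguish between these two cases. Allowing an algorithm to exceed the memory bound, by any amount, does not make the problem easier.
\end{remark}

\section{SGE with Unbounded Memory}
\label{sec unbounded}

We can now close the gap between 2EXPTIME and 3EXPTIME. Hardness is with respect to polynomial-time reductions.

\begin{theorem}
\label{complete}
For both LTL and \ctls, deciding $\infty$-realizability is 3EXPTIME-complete. For specifications with $V=\emptyset$, it is 2EXPSPACE-complete.
\end{theorem}

\begin{IEEEproof}
We start with the lower bounds. By Theorem~\ref{known}(4), a language in 3EXPTIME is accepted by an alternating machine that uses at most $2^{2^{\pi(|w|)}}$ cells, for a polynomial $\pi$ with $\pi(|w|)\geq|w|$. We apply Theorem~\ref{simulation} with $m=\pi(|w|)+2$ and $r=2^m-1$. The resulting LTL specification is constructed in polynomial time, and is $\infty$-realizable iff $w$ is accepted. For a language in 2EXPSPACE, we use a deterministic machine with such a space bound, and the specification has $V=\emptyset$.

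Membership in 3EXPTIME is Theorem~\ref{upper} with $k=\infty$. When $V=\emptyset$, take $|M|=2^{2^{c_0n}}$. As in the proof of Theorem~\ref{upper}, the specification is $\infty$-realizable iff the system wins $\Gm_M$. The environment has no choices in this game, so the system wins iff $\D_M$ is nonempty. The states and letters of $\D_M$ have names of $2^{2^{O(n)}}$ bits. By Theorem~\ref{known}(2), its transitions and ranks can be computed within such space. We can therefore guess, letter by letter, a path from the initial state to a cycle whose largest rank is even. By Savitch's theorem, the problem is in 2EXPSPACE.
\end{IEEEproof}

Our reduction uses many signals. The hardness, however, does not come from their number, since their values can be transmitted one after the other.

\begin{theorem}
\label{single}
Deciding $\infty$-realizability for LTL is 3EXPTIME-hard already when $|V|=|H|=|C|=|G|=1$, and is 2EXPSPACE-hard already when $V=\emptyset$ and $|H|=|C|=|G|=1$.
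\end{theorem}

\begin{IEEEproof}
Consider an LTL specification $\spec$ in which each of the four sets has at most $\ell\geq 1$ signals. We use new signals $\hat v$, $\hat h$, $\hat c$, and $\hat g$, one of each type, omitting $\hat v$ if $V=\emptyset$. Each original round is replaced by a {\em period} of $P=3\ell+3$ rounds, with positions $0,\ldots,P-1$. For $1\leq j\leq\ell$, the $j$-th visible and hidden signals are carried by $\hat v$ and $\hat h$ in position $j$, and the $j$-th controlled and guided signals are carried by $\hat c$ and $\hat g$ in position $\ell+2j+1$. Let $J=\{2,\ldots,P-1\}\setminus\{\ell+2j+1:1\leq j\leq\ell\}$ and $\sig{tick}=\hat c\wedge\X\hat c$, and let
\[
\theta=\sig{tick}\wedge\GL\Big(\sig{tick}\to\Big(\X^P\sig{tick}\wedge\bigwedge_{i\in J}\X^i\neg\hat c\Big)\Big).
\]
Thus, $\theta$ holds iff in every period $\hat c$ is true in positions $0$ and $1$ and false in the positions in $J$. In this case, $\sig{tick}$ holds exactly in position $0$ of each period.

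We express $\FU$ and $\GL$ by $\UN$, and translate each subformula $\psi$ of $\spec$ to a formula $\psi'$. A signal that is carried by $\hat s$ in position $i$ becomes $\X^i\hat s$. Boolean operators are kept, $(\X\psi)'=\X^P\psi'$, and $(\psi_1\UN\psi_2)'=(\sig{tick}\to\psi_1')\UN(\sig{tick}\wedge\psi_2')$. By induction, in a computation that satisfies $\theta$, the formula $\psi'$ holds at the start of period $t$ iff $\psi$ holds in round $t$ of the carried computation. The formula $\theta\wedge\spec'$ has polynomial size. By Theorem~\ref{complete}, it is enough to show that it is $\infty$-realizable iff $\spec$ is.

Given a TGE for $\spec$, the new TGE counts modulo $P$ and assigns $\hat c$ as $\theta$ requires. In positions $1,\ldots,\ell$, it collects the visible values in its state, and has the environment collect the hidden values in an additional component of the memory. In position $\ell+1$, it takes the original transition, and has the environment execute the original program and store the guided values. The controlled and guided values are then output in their positions. The carried computation is a computation of the original TGE, so $\theta\wedge\spec'$ holds.

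Conversely, given a TGE for $\theta\wedge\spec'$, we keep its states and memory and contract each period to one round. In state $s$ and on $v\in 2^V$, we run it on the $P$ visible inputs that carry $v$ and are false in the unused positions. This gives the next state, the controlled values, and $P$ programs, all of which depend only on $s$ and $v$. We issue the program that, on $\zug{\mu,h}$, executes these $P$ programs in order, starting from $\mu$, on the hidden inputs that carry $h$ and are false in the unused positions. It returns the final memory and the carried guided values. Every computation of this TGE is carried by a computation of the given one, and so satisfies $\spec$.
\end{IEEEproof}

\begin{remark}
None of $H$, $C$, and $G$ can be omitted in Theorem~\ref{single}. If $H=\emptyset$ or $C=\emptyset$, then $\infty$-realizability coincides with realizability under full visibility, as a realizing transducer can be run by the system or by the environment, respectively \cite[Theorems~III.2 and~III.5]{KL25}. If $G=\emptyset$, then the memory has no effect. In all three cases, the problem is in 2EXPTIME.
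\end{remark}

\section{Discussion}

We have shown that the memory of the environment multiplies the exponent in the complexity of synthesis, and that it keeps doing so until it is doubly exponential. Kupferman and Leshkowitz suggested asking the user for a memory bound, because of the cost of their algorithm without one. Our lower bounds show that every algorithm has this cost. We mention two directions for further work.

\vspace{2mm}
{\bf Few signals.} The bounds in Theorem~\ref{lower} use $O(n)$ signals, as does the tight lower bound for translating LTL to deterministic automata with its linear alphabet \cite{KR10}. The reduction in Theorem~\ref{single} preserves the complexity classes, but it increases both the size of the formula and the memory. We do not know whether the bound $\Lambda_\epsilon(n,k)$ holds for all $k$ when the number of signals is fixed. We have also made no attempt to bring the constants $\epsilon$ and $c$ together.

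\vspace{2mm}
{\bf Bounding the system instead of the memory.} Suppose that the memory is unbounded but the TGE may have only $s$ states. The game in the proof of Theorem~\ref{saturation} depends on the TGE only through $S$, $s_0$, $\delta$, and $\tau_C$. Trying all the choices for these solves the problem in time $2^{s\log(2s)\cdot 2^{O(n)}}$. Thus, a bound on either of the two resources, given in binary, removes the third exponential. It would be interesting to find natural fragments of LTL in which neither bound is needed.

\end{document}
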